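\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\mathfrak{Re}}
\renewcommand{\Im}{\mathfrak{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\ov}{\overline}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Coupled Lowest Landau Level equations]{Sobolev bounds and progressive waves for
coupled Lowest Landau Level equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Schwinte and Thomann on coupled lowest Landau
level equations: global existence, polynomial bounds on the Sobolev norms, and the
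classification of progressive waves with finitely many zeros, which yields orbits with the
fastest possible growth. All are derived from one formula for the nonlinearity, itself a
consequence of the mean value property. One of the bounds is improved along the way.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{General introduction}
In the regime of fast rotation, the state of a trapped Bose-Einstein condensate is modeled
by an element of the Bargmann-Fock space
$$\E=\big\{u\in L^2(\C)\,:\; u(z)=f(z)e^{-|z|^2/2},\ f \text{ entire}\big\}.$$
Writing $\Pi$ for the orthogonal projection of $L^2(\C)$ onto $\E$, the state evolves by the
Lowest Landau Level (LLL) equation $i\partial_tu=\Pi(|u|^2u)$, see \cite{ABN,GGT}.
Schwinte and Thomann \cite{ST} introduced the two-component model
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&i\partial_tu=\Pi(|v|^2u),\qquad (t,z)\in\R\times\C,\\
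&i\partial_tv=\sigma\Pi(|u|^2v),\\
&(u,v)(0)=(u_0,v_0)\in\E\times\E,
\end{aligned}
\right.
\end{equation}
with $\sigma=\pm1$. Its large time behavior is measured by the norms
$$\|u\|_s=\|\jb z^su\|_{L^2(\C)},\qquad \jb z=(1+|z|^2)^{1/2},\qquad s\geq0,$$
which on $\E$ are equivalent to the Sobolev norms associated with the harmonic oscillator
\cite[Lemma~C.1]{GGT}. We set $L^{2,s}_\E=\{u\in\E:\|u\|_s<\infty\}$.

\subsection{Mathematical motivation}
The main result of \cite{ST} is that these norms grow at most polynomially in time, and that
for $\sigma=-1$ the rate is attained by progressive waves, which can be classified when they
have finitely many zeros. Our purpose is to reprove the four theorems of that paper, and
the corollary on optimality, by a shorter route.

In \cite{ST}, the bounds and the classification are obtained with separate tools. Here both
come from the \emph{midpoint formula}
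\begin{equation}\label{intro-mid}
\Pi(|v|^2u)(z)=\frac2\pi\int_\C\ov{v(z-2r)}\,u(z-r)v(z-r)\,e^{-|r|^2}dL(r),
\end{equation}
where $L$ is Lebesgue measure. This formula is a form of a known fact: on the lowest Landau
level, the contact interaction moves two particles to their midpoint. The fact is attributed
to Papenbrock and Bertsch \cite{PB} in \cite[Lemma~2.1]{RSY}, and it is used in \cite{LS}.
A differential version for the one-component equation appears in the work of Aftalion, Blanc
and Nier \cite{ABN}. We prove \eqref{intro-mid} in Lemma~\ref{lem-mid}; what is new here is
its use for \eqref{sys}. No result of \cite{ST} is assumed.

\subsection{Symmetries and conservation laws}
The magnetic translations
$$R_\beta u(z)=u(z+\beta)e^{\frac12(\ov z\beta-z\ov\beta)},\qquad \beta\in\C,$$
are unitary on $L^2(\C)$ and satisfy
\begin{equation}\label{R}
R_\beta\big(fe^{-|z|^2/2}\big)=f(z+\beta)e^{-\ov\beta z-|\beta|^2/2}\,e^{-|z|^2/2},
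\qquad R_\beta R_\alpha=e^{i\Im(\alpha\ov\beta)}R_{\alpha+\beta}.
\end{equation}
Thus they preserve $\E$ and commute with $\Pi$, and $(u,v)\mapsto(R_\beta u,R_\beta v)$ maps
solutions to solutions. So do the multiplication of either component by a constant phase and
the exchange
\begin{equation}\label{swap}
(u,v)(t)\longmapsto(v,u)(\sigma t).
\end{equation}
The mass, the energy and the two momenta are
\begin{align*}
M(u)&=\int_\C|u|^2dL,& \mathcal H(u,v)&=\int_\C|u|^2|v|^2dL,\\
P_\sigma(u,v)&=\int_\C(|z|^2-1)(|u|^2+\sigma|v|^2)dL,&
Q_\sigma(u,v)&=\int_\C z(|u|^2+\sigma|v|^2)dL.
\end{align*}

\subsection{Global existence}
The first statement is \cite[Theorem~1.1]{ST}.

\begin{thm}\label{thm-cauchy}
Let $\sigma=\pm1$, $s\geq0$ and $u_0,v_0\in L^{2,s}_\E$. Then \eqref{sys} has a unique
solution $(u,v)\in\mathcal C^\infty(\R,L^{2,s}_\E\times L^{2,s}_\E)$, which is a smooth
function of the data. The quantities $M(u)$, $M(v)$ and $\mathcal H(u,v)$ are constant in
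time, and so are $P_\sigma(u,v)$ and $Q_\sigma(u,v)$ if $s\geq1$.
\end{thm}

\subsection{Progressive waves and growth of Sobolev norms}
As in \cite{ST}, the constants $C$ in the next two theorems depend on $k$, and the constant
implicit in $\lesssim$ also depends on the data.

\subsubsection{Case $\sigma=1$}

\begin{thm}\label{thm-plus}
Let $\sigma=1$, let $k\geq1$ be an integer and let $u_0,v_0\in L^{2,k}_\E$. Then
$X_k(t)=\|u(t)\|_k+\|v(t)\|_k$ satisfies
$$X_k(t)\leq CX_k(0)\big(1+X_1(0)^2|t|\big)^{\frac{k-1}4},\qquad t\in\R.$$
\end{thm}

This contains \cite[Theorem~1.3]{ST}, and improves it for $k=2$: there the exponent is
$1/2$, and $1/4$ is reached only for data in $L^{2,3}_\E$.

\subsubsection{Case $\sigma=-1$}
The next three statements are Theorem~1.5, Theorem~1.6 and Corollary~1.7 of \cite{ST}.

\begin{thm}\label{thm-minus}
Let $\sigma=-1$, let $k\geq0$ be an integer and let $u_0,v_0\in L^{2,k}_\E$. Then, for all
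$t\in\R$,
\begin{equation}\label{opt}
\|u(t)\|_k\leq\|u_0\|_k\big(1+CM(v_0)|t|\big)^k,\qquad
\|v(t)\|_k\leq\|v_0\|_k\big(1+CM(u_0)|t|\big)^k.
\end{equation}
The difference $\|u(t)\|_k^2-\|v(t)\|_k^2$ is constant if $k\in\{0,1\}$, and if $k\geq2$
\begin{equation}\label{diff}
\big|\,\|u(t)\|_k^2-\|v(t)\|_k^2\,\big|\lesssim(1+|t|)^{2k-1}.
\end{equation}
\end{thm}

A \emph{progressive wave} with profile $(U,V)\in\E\times\E$, speed $\alpha\in\C$ and
frequencies $\lambda,\mu\in\R$ is a solution to \eqref{sys} of the form
\begin{equation}\label{wave}
(u,v)(t)=\big(e^{-i\lambda t}R_{\alpha t}U,\ e^{-i\mu t}R_{\alpha t}V\big).
\end{equation}
For $n\in\N=\{0,1,\dots\}$ and $\gamma\in\C$, let
$\phi_n(z)=(\pi n!)^{-1/2}z^ne^{-|z|^2/2}$ and $\phi_n^\gamma=R_{-\ov\gamma}\phi_n$. For
fixed $\gamma$, these functions are orthonormal.

\begin{thm}\label{thm-classi}
Let $\sigma=-1$. The progressive waves for which $U$ and $V$ have finitely many zeros are
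exactly the following, where $\gamma\in\C$, $\theta,\theta_1,\theta_2\in\R$,
$n_1,n_2\in\N$ and $A,B,K>0$ are arbitrary.
\begin{enumerate}[$(i)$]
\item Waves with $\alpha=0$: $\ U=Ae^{i\theta_1}\phi_{n_1}^\gamma$,
$\ V=Be^{i\theta_2}\phi_{n_2}^\gamma$, and
$$(\lambda,\mu)=\frac{(n_1+n_2)!}{2^{n_1+n_2+1}\pi\,n_1!\,n_2!}\,\big(B^2,-A^2\big).$$
\item Waves with $\alpha\neq0$:
\begin{equation}\label{prog}
U=Ke^{i\theta_1}\Big(\frac12\phi_0^\gamma+\frac{\sqrt3}2ie^{i\theta}\phi_1^\gamma\Big),
\qquad
V=Ke^{i\theta_2}\Big(\frac12\phi_0^\gamma-\frac{\sqrt3}2ie^{i\theta}\phi_1^\gamma\Big),
\end{equation}
$$\alpha=\frac{\sqrt3K^2}{32\pi}e^{-i\theta},\qquad
\lambda=\frac{7K^2}{32\pi}+2\Im(\alpha\gamma),\qquad
\mu=-\frac{7K^2}{32\pi}+2\Im(\alpha\gamma).$$
\end{enumerate}
\end{thm}

The values $A=0$, $B=0$ or $K=0$, which are allowed in \cite{ST}, give the trivial solutions
in which a component vanishes identically.

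\begin{cor}\label{cor}
For every $s\geq0$, the solution with initial condition \eqref{prog} satisfies
$$\|u(t)\|_s\sim\|v(t)\|_s\sim\Big(\frac{\sqrt3}{32\pi}\Big)^sK^{2s+1}|t|^s,
\qquad t\to\pm\infty.$$
In particular, the exponent in \eqref{opt} cannot be lowered.
\end{cor}

\subsection{Comparison with earlier proofs}
In \cite{ST}, the bounds rest on an expansion of $\frac d{dt}\int|z|^{2k}|u|^2$ in the
derivatives $\partial_z^j(|v|^2)$, $1\leq j\leq k$, and on weighted estimates for these
derivatives (Lemmas~2.1 and~A.3 there). To find the cancellations between $u$ and $v$, the
terms $j=1,2,3$ and the small values of $k$ are examined separately. The same expansion is
used for linear equations in \cite{T1}. We differentiate only the weight:
by \eqref{intro-mid}, the variation of $\int m|u|^2$ involves a first difference of $m$, and
that of $\int m(|u|^2+\sigma|v|^2)$ a second difference. This is the symmetrization familiar
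from moment estimates for the Boltzmann equation. For $\sigma=1$ we combine it with a cut-off
at a radius adapted to the time interval, as in localized virial arguments. The
well-posedness argument and the final integration leading to \eqref{opt} are those of
\cite{GGT,ST}.

For the classification we keep the outline of \cite[Section~6]{GGT} and
\cite[Section~3]{ST}: Hadamard factorization, reduction to polynomials, comparison of
degrees, identification of coefficients. The two long parts of the proof in \cite{ST} are
removed. First, the exact evaluation of the nonlinearity on general Gaussians, and the
nonlinear system for their exponents, are replaced by one upper bound. (That the
nonlinearity improves Gaussian decay is also the idea of \cite[Section~5]{GGT}.) Second, the
expansion in the basis $(\phi_n)$ and the three cases for $(n_1,n_2)$ are replaced by the
comparison of two coefficients and the computation of one quadratic polynomial. The
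conservation laws are not needed.

\subsection{Plan of the paper}
The midpoint formula is established in the next paragraph.
Theorems~\ref{thm-cauchy}--\ref{thm-minus} are proved in Section~\ref{sec2}, and
Theorem~\ref{thm-classi} and its corollary in Section~\ref{sec3}. These two sections are
independent, except that the uniqueness of solutions is used in the corollary.

\subsection{Analysis in the Bargmann-Fock space}
We use Peetre's inequality $\jb{c+r}^s\leq2^{s/2}\jb c^s\jb r^s$ for $s\geq0$, and the
following consequence of Cauchy's formula in polar coordinates: for $F$ entire, $\rho$ radial
and $j\in\N$,
\begin{equation}\label{mean}
\int_\C F\rho\,dL=F(0)\int_\C\rho\,dL,\qquad
\frac1\pi\int_\C\ov w^{\,j}F(w)e^{-|w|^2}dL(w)=F^{(j)}(0),
\end{equation}
whenever the integrals converge absolutely. With $j=0$, the Cauchy-Schwarz inequality gives
$|u(0)|\leq\pi^{-1/2}\|u\|_0$ for $u\in\E$. Applying this to $R_\beta u$, and to
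$R_\beta(zu)$ when $u\in L^{2,1}_\E$, we get
\begin{equation}\label{sup}
\|\jb z^\ell u\|_{L^\infty}\leq C\|u\|_\ell,\qquad \ell\in\{0,1\}.
\end{equation}

Let $u=fe^{-|z|^2/2}$ and $v=ge^{-|z|^2/2}$ be in $\E$, and let $c\in\C$. Then
$$u(c+r)v(c-r)=f(c+r)g(c-r)e^{-|c|^2-|r|^2},$$
and $f(c+r)g(c-r)$ is entire in $r$. By \eqref{mean}, for every radial $\chi$ of polynomial
growth,
\begin{equation}\label{pair}
\int_\C u(c+r)v(c-r)\chi(r)e^{-|r|^2}dL(r)=u(c)v(c)\int_\C\chi(r)e^{-2|r|^2}dL(r).
\end{equation}

\begin{lem}\label{lem-mid}
Let $u,v$ be as above, let $b\in\E$, and set $h(z)=\frac12f(\frac z2)g(\frac z2)$. Then
\begin{align}
\Pi(\ov b\,uv)(z)&=\frac2\pi\int_\C\ov{b(z-2r)}\,(uv)(z-r)\,e^{-|r|^2}dL(r)\label{mid}\\
&=\frac{e^{-|z|^2/2}}\pi\int_\C\ov{b(w)}\,h(z+w)\,e^{-|w|^2/2}dL(w).\label{holo}
\end{align}
Moreover, for $s\geq0$,
\begin{equation}\label{tri}
\|\Pi(\ov b\,uv)\|_s\leq C_s\|b\|_0\|v\|_0\|u\|_s.
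\end{equation}
\end{lem}

\begin{proof}
The two integral expressions agree, by the substitution $w=z-2r$ and the parallelogram
identity. Call their common value $G(z)$. Minkowski's and Peetre's inequalities applied to
\eqref{mid}, together with \eqref{sup}, give $\|G\|_s\leq C_s\|b\|_0\|v\|_0\|u\|_s$. Since $b$
is bounded and $|h(z)|\leq Ce^{|z|^2/4}$, the integral in \eqref{holo} is entire in $z$. Hence
$G\in\E$. Finally, for $a\in\E$, we put $z=c+r$ and use \eqref{pair} for $a,b$ with $\chi=1$:
$$\int_\C\ov a\,G\,dL=\frac2\pi\iint\ov{a(c+r)b(c-r)}\,(uv)(c)\,e^{-|r|^2}dL(r)dL(c)
=\int_\C\ov a\,\ov b\,uv\,dL.$$
Therefore $G=\Pi(\ov b\,uv)$.
\end{proof}

\section{Global existence and bounds on Sobolev norms}\label{sec2}

\subsection{Global existence: proof of Theorem~\ref{thm-cauchy}}
By \eqref{tri}, the right-hand side of \eqref{sys} is a continuous cubic map on the real
Banach space $L^{2,s}_\E\times L^{2,s}_\E$. The Cauchy-Lipschitz theorem provides a unique
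maximal solution, smooth in time and in the data. We have
$\frac d{dt}M(u)=2\Im\int|u|^2|v|^2dL=0$, and likewise for $v$. Then \eqref{tri} gives
$\|\partial_tu\|_s\leq C_sM(v_0)\|u\|_s$ and $\|\partial_tv\|_s\leq C_sM(u_0)\|v\|_s$, so the
solution is global by Gr\"onwall's lemma. Next,
$$\frac d{dt}\mathcal H(u,v)=2\Re\int_\C\Big(\ov{\Pi(|v|^2u)}\,\partial_tu
+\ov{\Pi(|u|^2v)}\,\partial_tv\Big)dL=0,$$
because the integrand is purely imaginary. The conservation of $P_\sigma$ and $Q_\sigma$ is
part of Lemma~\ref{lem-w} below. \qed

\subsection{Evolution of weighted masses}
To a solution $(u,v)$ we attach, at each time, the real function
$$J(c,r)=\frac4\pi\,e^{-|r|^2}\,\Im\Big(\ov{u(c+r)v(c-r)}\,u(c)v(c)\Big),
\qquad(c,r)\in\C^2.$$
For a weight $m$ we write $D_rm(c)=m(c+r)+m(c-r)-2m(c)$. Double integrals are taken with
respect to $dL(c)dL(r)$.

\begin{lem}\label{lem-w}
Let $s\geq0$ and $u_0,v_0\in L^{2,s}_\E$. For $N\geq0$ and $\ell\in\{0,1\}$,
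\begin{equation}\label{J}
\iint\jb r^N\jb c^{2s+2\ell}\,|J|\leq C_{N,s}\,\|u\|_s^2\,\|v\|_\ell^2.
\end{equation}
If $m:\C\to\R$ is continuous and $m=O(\jb z^{2s})$, then
\begin{align}
\frac d{dt}\int_\C m|u|^2dL&=\iint\big(m(c+r)-m(c)\big)J,\label{first}\\
\frac d{dt}\int_\C m\big(|u|^2+\sigma|v|^2\big)dL&=\iint D_rm(c)\,J.\label{second}
\end{align}
If $s\geq1$, then $P_\sigma$, $Q_\sigma$ and $\|u\|_1^2+\sigma\|v\|_1^2$ are conserved.
\end{lem}

\begin{proof}
By Peetre's inequality and \eqref{sup},
$$\jb c^{2s+2\ell}|J|\leq C\jb r^{s+\ell}e^{-|r|^2}\,\|v\|_\ell^2\;
\jb{c+r}^s|u(c+r)|\;\jb c^s|u(c)|,$$
and \eqref{J} follows from the Cauchy-Schwarz inequality in $c$. With $\ell=0$, this also
shows that all the integrals below converge absolutely. Next, \eqref{pair} implies that for
every $c$
\begin{equation}\label{cancel}
\int_\C J(c,r)\,dL(r)=\int_\C|r|^2J(c,r)\,dL(r)=0,
\end{equation}
since each integral is a multiple of $\Im\big(|u(c)v(c)|^2\big)$. We now insert \eqref{mid}
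in the equation and put $z=c+r$:
$$\frac d{dt}\int_\C m|u|^2dL=2\Im\int_\C m\,\ov u\,\Pi(|v|^2u)\,dL=\iint m(c+r)J.$$
The same computation for $v$, followed by the substitution $r\mapsto-r$, gives
$$\sigma\frac d{dt}\int_\C m|v|^2dL=\iint m(c-r)J.$$
As $\iint m(c)J=0$ by \eqref{cancel}, we obtain \eqref{first} and \eqref{second}. Finally,
$D_rm=0$ if $m$ is affine and $D_rm=2|r|^2$ if $m=|z|^2$. In both cases the right-hand side of
\eqref{second} vanishes, by \eqref{cancel}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-minus}}
The case $k=0$, and the assertion on the difference for $k=1$, are conservation laws. Let
$k\geq1$ and $m=\jb z^{2k}$. Since $|\nabla^jm|\leq C\jb z^{2k-j}$ for $j=1,2$, Taylor's
formula and Peetre's inequality give
$$|m(c+r)-m(c)|\leq C\jb r^{2k}\jb c^{2k-1},\qquad
|D_rm(c)|\leq C\jb r^{2k}\jb c^{2k-2}.$$
By \eqref{first}, \eqref{J} with $(s,\ell)=(k-\frac12,0)$, and H\"older's inequality,
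$$\Big|\frac d{dt}\|u\|_k^2\Big|\leq CM(v_0)\|u\|_{k-\frac12}^2
\leq CM(v_0)\|u_0\|_0^{1/k}\|u\|_k^{2-1/k}.$$
We may assume $u_0\neq0$, so that $u(t)\neq0$ for all $t$. Then
$\big|\frac d{dt}\|u\|_k^{1/k}\big|\leq CM(v_0)\|u_0\|_k^{1/k}$, which integrates to the first
bound in \eqref{opt}. The second one follows by \eqref{swap}. Similarly, by \eqref{second},
\eqref{J} with $(s,\ell)=(k-1,0)$, and \eqref{opt},
$$\Big|\frac d{dt}\big(\|u\|_k^2-\|v\|_k^2\big)\Big|\leq CM(v_0)\|u\|_{k-1}^2
\lesssim(1+|t|)^{2k-2},$$
which integrates to \eqref{diff}. \qed

\subsection{Proof of Theorem~\ref{thm-plus}}
Let $Y_k=\|u\|_k^2+\|v\|_k^2$, so that $Y_k\leq X_k^2\leq2Y_k$. Since $Y_1$ is conserved, we
may assume $k\geq2$. For $R\geq1$, consider the $\mathcal C^2$ weight $m=(|z|-R)_+^{2k}$. With
constants independent of $R$,
$$m\leq\jb z^{2k}\leq C\big(m+R^{2k-2}\jb z^2\big),\qquad
|\nabla^2m|\leq C|z|^{2k-2}\mathbf 1_{|z|\geq R}\leq CR^{-4}\jb z^{2k+2}.$$
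Hence $|D_rm(c)|\leq CR^{-4}\jb r^{2k+4}\jb c^{2k+2}$. By \eqref{second} and \eqref{J} with
$(s,\ell)=(k,1)$,
$$\Big|\frac d{dt}\int_\C m\big(|u|^2+|v|^2\big)dL\Big|\leq CR^{-4}Y_1Y_k.$$
For $T>0$, the finite quantity $S=\sup_{|t|\leq T}Y_k(t)$ therefore satisfies
$$S\leq C_0\big(Y_k(0)+R^{2k-2}Y_1+R^{-4}TY_1S\big),$$
where $C_0$ depends only on $k$. The choice $R^4=1+2C_0TY_1$ makes the last term at most
$S/2$. Since $Y_1\leq Y_k(0)$, we conclude that $S\leq CY_k(0)(1+TY_1)^{(k-1)/2}$. \qed

\section{Progressive waves with finitely many zeros}\label{sec3}

\subsection{The classification: proof of Theorem~\ref{thm-classi}}
Write $U=fe^{-|z|^2/2}$, $V=ge^{-|z|^2/2}$ and $h(z)=\frac12f(\frac z2)g(\frac z2)$. By
\eqref{R} and \eqref{holo}, the equations \eqref{sys} for the pair \eqref{wave}, at time
$t=0$, read
\begin{equation}\label{stat}
\left\{
\begin{aligned}
\lambda f+i\alpha f'-i\ov\alpha zf&=\frac1\pi\int_\C\ov{g(w)}\,h(z+w)\,e^{-|w|^2}dL(w),\\
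\mu g+i\alpha g'-i\ov\alpha zg&=-\frac1\pi\int_\C\ov{f(w)}\,h(z+w)\,e^{-|w|^2}dL(w).
\end{aligned}
\right.
\end{equation}
Conversely, if $f,g$ are polynomials which solve \eqref{stat}, then \eqref{wave} is a smooth
curve in $\E\times\E$ which satisfies the equations at $t=0$. It satisfies them at all times,
being an orbit of a one-parameter group of symmetries.

Assume from now on that \eqref{wave} is a progressive wave and that $U,V$ have finitely many
zeros. Then $\int\ov U\,\Pi(|V|^2U)\,dL=\int\ov V\,\Pi(|U|^2V)\,dL=\mathcal H(U,V)>0$, so no
side of either equation in \eqref{stat} vanishes identically.
\medskip

\underline{Step 1: factorization.} Hadamard's theorem \cite[Chapter~5, Theorem~5.1]{SS}
implies that an entire function of order at most $2$ with finitely many zeros is a polynomial
times the exponential of a polynomial of degree at most $2$. By \eqref{sup} it applies to $f$
and $g$:
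$$f=F_1e^{\kappa_1z^2+\gamma_1z},\qquad g=F_2e^{\kappa_2z^2+\gamma_2z},$$
with $F_1,F_2$ nonzero polynomials. We have $|\kappa_1|<1/2$. Otherwise, after a rotation of
$z=x+iy$, we would have $\kappa_1\geq1/2$, and
$$|U|=|F_1|\,e^{(\kappa_1-\frac12)x^2-(\kappa_1+\frac12)y^2+\Re(\gamma_1z)}$$
would stay away from $0$ at infinity in one of the half-strips $\{\pm x>0,\ |y|<1\}$,
contradicting $U\in L^2$. Likewise $|\kappa_2|<1/2$. Note that the $j$-th left-hand side of
\eqref{stat} is a nonzero polynomial times $e^{\kappa_jz^2+\gamma_jz}$.
\medskip

\underline{Step 2: $\kappa_1=\kappa_2=0$.} Let $\kappa=\max(|\kappa_1|,|\kappa_2|)$ and
$\kappa<\tau<1/2$. Then $|f|+|g|\leq Ce^{\tau|z|^2}$ and $|h|\leq Ce^{\tau|z|^2/2}$, so both
right-hand sides of \eqref{stat} are bounded by
$$C\int_\C e^{\frac\tau2|z+w|^2-(1-\tau)|w|^2}dL(w)
=C'\exp\Big(\frac{\tau(1-\tau)}{2-3\tau}|z|^2\Big).$$
Comparing with the left-hand sides and letting $\tau\to\kappa$, we get
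$\kappa\leq\frac{\kappa(1-\kappa)}{2-3\kappa}$. This means $\kappa(1-2\kappa)\leq0$, whence
$\kappa=0$.
\medskip

\underline{Step 3: reduction to polynomials.} By \eqref{R},
$R_\beta R_{\alpha t}=e^{2it\Im(\alpha\ov\beta)}R_{\alpha t}R_\beta$. So $R_\beta$ maps
progressive waves to progressive waves with the same speed, and subtracts
$2\Im(\alpha\ov\beta)$ from both frequencies. Set $\gamma=\gamma_2$ and apply
$R_{\ov\gamma}$, which by \eqref{R} turns $g$ into a polynomial. It is enough to classify the
waves for which $g$ is a polynomial: the general ones are then recovered by applying
$R_{-\ov\gamma}$, which changes $\phi_n$ into $\phi_n^\gamma$ and adds $2\Im(\alpha\gamma)$
to $\lambda$ and $\mu$.

Denote by $g^*$ the polynomial whose coefficients are the conjugates of those of $g$. By
\eqref{mean}, the first right-hand side of \eqref{stat} equals $g^*(\partial_z)h$. This is a
polynomial times $e^{\gamma_1z/2}$, while the left-hand side is a nonzero polynomial times
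$e^{\gamma_1z}$. Thus $\gamma_1=0$, $f$ is a polynomial too, and \eqref{stat} becomes
\begin{equation}\label{poly}
\lambda f+i\alpha f'-i\ov\alpha zf=g^*(\partial_z)h,\qquad
\mu g+i\alpha g'-i\ov\alpha zg=-f^*(\partial_z)h.
\end{equation}
Let $n_1,n_2$ be the orders of vanishing of $f,g$ at $0$, and $n=n_1+n_2$. In the first
equation, the right-hand side has degree $\deg f+\deg g-n_2$. The left-hand side has degree
$\deg f$ if $\alpha=0$, and $\deg f+1$ otherwise. Treating the second equation in the same
way, we find
$$\deg f-n_1=\deg g-n_2=\begin{cases}0&\text{if }\alpha=0,\\1&\text{if }\alpha\neq0.\end{cases}$$

\underline{Step 4: the case $\alpha=0$.} Here $f=az^{n_1}$ and $g=bz^{n_2}$ with $ab\neq0$,
and $h=2^{-n-1}ab\,z^n$. So \eqref{poly} is equivalent to
$$\lambda=\frac{n!\,|b|^2}{2^{n+1}n_1!},\qquad \mu=-\frac{n!\,|a|^2}{2^{n+1}n_2!}.$$
Writing $a=Ae^{i\theta_1}/\sqrt{\pi n_1!}$ and $b=Be^{i\theta_2}/\sqrt{\pi n_2!}$, we obtain
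$(i)$.
\medskip

\underline{Step 5: if $\alpha\neq0$, then $n_1=n_2=0$.} Now $f=az^{n_1}(1+pz)$ and
$g=bz^{n_2}(1+qz)$ with $abpq\neq0$, so that
\begin{equation}\label{h}
h=\frac{ab}{2^{n+3}}\,z^n\big(4+2(p+q)z+pqz^2\big),\qquad
g^*(\partial_z)=\ov b\,\big(\partial_z^{n_2}+\ov q\,\partial_z^{n_2+1}\big).
\end{equation}
By \eqref{swap} we may assume $n_1\geq n_2$. If $n_1\geq1$, the coefficients of $z^{n_1+2}$
and $z^{n_1-1}$ in the first equation of \eqref{poly} give
$$-i\ov\alpha=\frac{|b|^2q}{2^{n+3}}\,\frac{(n+2)!}{(n_1+2)!},\qquad
i\alpha=\frac{|b|^2\ov q}{2^{n+1}}\,\frac{n!}{n_1!}.$$
These two numbers are conjugate, hence $(n+1)(n+2)=(2n_1+2)(2n_1+4)$. This is impossible
since $n\leq2n_1$.
\medskip

\underline{Step 6: conclusion for $\alpha\neq0$.} By \eqref{h} with $n=0$, the first equation
of \eqref{poly}, divided by $a$, is
$$\lambda+i\alpha p+(\lambda p-i\ov\alpha)z-i\ov\alpha pz^2
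=\frac{|b|^2}8\Big(4+2p\ov q+2|q|^2+2\big(p+q+p|q|^2\big)z+pqz^2\Big).$$
The coefficient of $z^2$ gives $8i\alpha=|b|^2\ov q$, which we insert in the other two
coefficients. The second equation is obtained by replacing $(p,q,\lambda,|b|^2)$ with
$(q,p,\mu,-|a|^2)$. Thus \eqref{poly} is equivalent to
\begin{gather*}
8i\alpha=|b|^2\ov q=-|a|^2\ov p,\\
\frac{8\lambda}{|b|^2}-2|q|^2=4+p\ov q=2+\frac qp,\qquad
-\frac{8\mu}{|a|^2}-2|p|^2=4+q\ov p=2+\frac pq.
\end{gather*}
By the first line, $p/q$ is real and negative, so $p\ov q=q\ov p$. The second line then gives
$q/p=p/q$, that is $q=-p$. The system is therefore equivalent to
$$q=-p,\qquad|p|^2=3,\qquad|a|=|b|,\qquad
\lambda=-\mu=\frac78|a|^2,\qquad\alpha=\frac i8|a|^2\ov p.$$
Writing $p=i\sqrt3e^{i\theta}$, $a=Ke^{i\theta_1}/(2\sqrt\pi)$ and
$b=Ke^{i\theta_2}/(2\sqrt\pi)$, we obtain $(ii)$.

In Steps 4 and 6 the conditions found are equivalent to \eqref{poly}, so all the listed pairs
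are indeed progressive waves. \qed

\subsection{Proof of Corollary~\ref{cor}}
By Theorem~\ref{thm-classi} and uniqueness, the solution is given by \eqref{wave}. Hence
$|u(t,z)|=|U(z+\alpha t)|$, and by dominated convergence
$$|t|^{-s}\|u(t)\|_s=|t|^{-s}\big\|\jb{z-\alpha t}^sU\big\|_{L^2}
\longrightarrow|\alpha|^s\|U\|_{L^2}=\Big(\frac{\sqrt3K^2}{32\pi}\Big)^sK,
\qquad t\to\pm\infty.$$
The same holds for $v$. \qed

\begin{thebibliography}{9}

\bibitem{ABN} A. Aftalion, X. Blanc and F. Nier.
Lowest Landau level functional and Bargmann spaces for Bose-Einstein condensates.
\emph{J. Funct. Anal.} 241 (2006), 661--702.

\bibitem{GGT} P. G\'erard, P. Germain and L. Thomann.
On the cubic lowest Landau level equation.
\emph{Arch. Ration. Mech. Anal.} 231 (2019), 1073--1128. arXiv:1709.04276.

\bibitem{LS} M. Lewin and R. Seiringer.
Strongly correlated phases in rapidly rotating Bose gases.
\emph{J. Stat. Phys.} 137 (2009), 1040--1062. arXiv:0906.0741.

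\bibitem{PB} T. Papenbrock and G. F. Bertsch.
Rotational spectra of weakly interacting Bose-Einstein condensates.
\emph{Phys. Rev. A} 63 (2001), 023616.

\bibitem{RSY} N. Rougerie, S. Serfaty and J. Yngvason.
Quantum Hall phases and plasma analogy in rotating trapped Bose gases.
\emph{J. Stat. Phys.} 154 (2014), 2--50. arXiv:1301.1043.

\bibitem{ST} V. Schwinte and L. Thomann.
Growth of Sobolev norms for coupled lowest Landau level equations.
\emph{Pure Appl. Anal.} 3 (2021), 189--222. arXiv:2006.01468.

\bibitem{SS} E. M. Stein and R. Shakarchi.
\emph{Complex Analysis.} Princeton University Press, 2003.

\bibitem{T1} L. Thomann.
Growth of Sobolev norms for linear Schr\"odinger operators.
\emph{Ann. H. Lebesgue} 4 (2021), 1595--1618. arXiv:2006.02674.

\end{thebibliography}

\end{document}
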